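\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ntup}{\mathbf{n}}
\newcommand{\ptup}{\mathbf{p}}
\newcommand{\qtup}{\mathbf{q}}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}

\title{Asymptotic freedom of the $T^4_5$ flow\\ without counting graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Rivasseau and Vignes-Tourneret on the
RG flow of the rank five quartic melonic tensor field theory. Analyticity
follows from one finite-dimensional fixed point equation, and asymptotic
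freedom from one lattice sum. The proof also gives the exact one-loop
coefficient, improves its error term from $O(M^{-j})$ to $O(M^{-2j})$, and
corrects its value at the last step of the flow.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

To construct a just renormalizable field theory by weak coupling methods, one
needs its coupling to stay small at high energy. Tensor field theories are
attractive in this respect, since Ben Geloun and Ousmane Samary found that they
can be asymptotically free without any gauge field \cite{BGOS}. A basic example
is the $T^4_5$ model, of rank five and with quartic melonic interactions. Its
melonic two- and four-point functions obey closed equations, due to Ousmane
Samary, P\'erez-S\'anchez, Vignes-Tourneret and Wulkenhaar \cite{OPVW}.
Analogous equations for a gauge invariant model of rank six were solved through
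bounds on effective amplitudes in \cite{LOR}.

The one-loop behaviour of $T^4_5$ was computed with a sharp cutoff $N$ by
Avohou, Rivasseau and Tanasa \cite{ART} and by Rivasseau \cite{Riv}. The vertex
and the wave-function involve the same sum $2\pi^2\log N+O(1)$, and the
wave-function prevails because it enters squared. An error $O(1)$ is however as
large as one step of the renormalization group (RG). The individual steps were
controlled by Rivasseau and Vignes-Tourneret \cite{RVT}, who attached an
effective coupling $g_j$ to each momentum scale $M^j$. Their main theorem
\cite[Section 4.5]{RVT} states that $g_{j+1}$ is a holomorphic function
$g_j+\beta_jg_j^2+\dotsb$ of $g_j$ near $0$, where $\beta_j$ is a negative
constant up to $O(M^{-j})$.

Their proof, the only one known to us, has two parts. For analyticity, it
enumerates the divergent two- and four-point graphs by generating functions and
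singularity analysis. It then sums them with the help of a bound on amplitudes,
which is stated without proof, and solves for the bare wave-function constant.
For $\beta_j$, it cuts the propagator into slices and estimates three separate
Riemann sums.

We use neither graphs nor slices. At fixed cutoff the closed equations involve
finitely many numbers, so the implicit function theorem applies to all of them
at once. This is a standard device for tree-like recursions
\cite[Chapter VII]{FS}. The first iterate of the same equations expresses the
second order of $g_j$ as a single lattice sum. We evaluate it over all scales
together, in the spirit of \cite{ART,Riv}, but with an error small enough for
consecutive values to be subtracted.

Section \ref{sec-model} fixes the model and its cutoffs. In Section
\ref{sec-ren} we recall the effective constants and prove the main result,
Theorem \ref{thm-af}. Only definitions are borrowed from \cite{RVT}. The
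statement given there needs a correction at the step next to the ultraviolet
cutoff, where the constant is different, though still negative; see Remark
\ref{rem-last}. Section \ref{sec-flow} is independent of the rest. It recovers
in a few lines the result of \cite{RVT} on Nevanlinna-Sokal disks for a
continuous approximation of the flow.

\section{The model}
\label{sec-model}

\subsection{Ultraviolet cutoff}

We fix an integer $M\ge2$, a renormalized mass $m>0$, and a smooth function
$\kappa:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on
$[4,\infty)$. The cutoff function of \cite{RVT} is of this kind. The highest
scale is an integer $J\ge1$, called $j_{\max}$ there. We set $N=2M^J$ and
\begin{equation*}
  \kappa_{-1}=0,\qquad \kappa_j(s)=\kappa(M^{-2j}s)\quad(0\le j\le J).
\end{equation*}
For $-1\le j\le J$, the cutoff and the free propagator of the scales above $j$
are
\begin{equation*}
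  \theta_j=\kappa_J-\kappa_j,\qquad C_j(s)=\frac{\theta_j(s)}{s+m^2}.
\end{equation*}
They vanish, together with their derivatives, for $s\ge N^2$. In \cite{RVT},
$\theta_j$ is written $\eta_{\ge j+1}$.

\subsection{The bare model}

The field is a complex tensor $T_{\ntup}$, $\ntup\in\Z^5$. Its covariance,
which is diagonal, and its interaction are respectively
\begin{equation*}
  \frac{\kappa_J(\ntup^2)}{Z_b(\ntup^2+m_b^2)}
  \qquad\text{and}\qquad
  \frac{g_bZ_b^2}{2}\sum_{c=1}^5\Tr_c\big[(\Tr_{\hat c}T\bar T)^2\big].
\end{equation*}
Here $\Tr_c$ is the trace over the index of colour $c$ and $\Tr_{\hat c}$ the
trace over the other four. The free parameter is the bare coupling $g_b$. The
constants $m_b$ and $Z_b$ are adjusted so that the melonic two-point function
has mass $m$ and wave-function constant $1$ at zero momentum. The definitions
below incorporate these two conditions.

\section{Perturbative renormalization}
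\label{sec-ren}

\subsection{Effective constants}

We restate the definitions of \cite[Sections 4.1--4.3]{RVT}. A momentum is
split into one external component, whose square is $x\ge0$, and four summed
components $\qtup\in\Z^4$. We write $\sigma_j(x)$ for the monochrome
mass-renormalized melonic self-energy of the scales above $j$, denoted there by
$\bar\Sigma^{\mathrm{mel}}_{mr;\ge j+1}$. Thus $\sigma_{-1}$ contains all the
scales. The inverse dressed propagators are
\begin{equation*}
  D_j(x,\qtup)=Z_b(x+\qtup^2)+m^2-\sigma_j(x)-\sum_{c=1}^4\sigma_j(q_c^2).
\end{equation*}

\begin{defn}[Effective wave-function]
For $-1\le j\le J$, one sets $Z_j=Z_b-\sigma_j'(0)$, where
\begin{equation}\label{eq-sigma}
  \sigma_j(x)=-g_bZ_b^2\sum_{\qtup\in\Z^4}
  \left[\frac{\theta_j(x+\qtup^2)}{D_{-1}(x,\qtup)}
       -\frac{\theta_j(\qtup^2)}{D_{-1}(0,\qtup)}\right],
  \qquad Z_b=1+\sigma_{-1}'(0).
\end{equation}
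\end{defn}

\begin{defn}[Effective coupling constant]
For $-1\le j\le J$, $g_j$ is given by
\begin{equation}\label{eq-g}
  g_jZ_j^2=\frac{g_bZ_b^2}{1+g_bZ_b^2\,\Pi_j},\qquad
  \Pi_j=\sum_{\qtup\in\Z^4}
  \left(\frac{\theta_j(\qtup^2)}{D_j(0,\qtup)}\right)^{2}.
\end{equation}
\end{defn}

At this stage these are formal power series in $g_b$, and derivatives in $x$
are taken order by order, as in \cite[Section 4.4]{RVT}. Because of the
prefactor $g_b$, equation \eqref{eq-sigma} determines each coefficient of
$\sigma_j$, as a smooth function of $x$, from those of lower order. Hence the
series exist and are unique. The flow runs from the renormalized coupling
$g_{-1}$ to $g_J=g_b$.

\subsection{Analyticity}

\begin{lemma}[Expansion in the bare coupling]\label{lem-an}
Fix $J$. For $-1\le j\le J$, the series $Z_j$ and $g_j$ converge for small
complex $g_b$, and
\begin{equation}\label{eq-b}
  g_j=g_b-b_jg_b^2+O(g_b^3),\qquad
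  b_j=\sum_{\qtup\in\Z^4}\big(C_j^2+2C_j'\big)(\qtup^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be the finite vector with entries $\sigma_j'(0)$ and $\sigma_j(n^2)$,
for integers $-1\le j\le J$ and $0\le n\le N$. Since
$\partial_xD_{-1}(0,\qtup)=1$, differentiating \eqref{eq-sigma} gives
\begin{equation}\label{eq-der}
  \sigma_j'(0)=-g_bZ_b^2\sum_{\qtup\in\Z^4}
  \left[\frac{\theta_j'(\qtup^2)}{D_{-1}(0,\qtup)}
       -\frac{\theta_j(\qtup^2)}{D_{-1}(0,\qtup)^2}\right].
\end{equation}
Only momenta $|\qtup|\le N$ contribute to our sums. So \eqref{eq-der} and the
equations \eqref{eq-sigma} at $x=n^2$ form a closed system
\begin{equation}\label{eq-fix}
  X=g_b\,\Phi(X),
\end{equation}
where $\Phi$ is a rational map. At $X=0$ we have $Z_b=1$ and
$D_j(n^2,\qtup)=n^2+\qtup^2+m^2>0$. Therefore $\Phi$, $Z_j$ and $\Pi_j$ are
holomorphic functions of $X$ near $0$.

At $(g_b,X)=(0,0)$, the map $X-g_b\Phi(X)$ vanishes and its Jacobian in $X$ is
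the identity. By the holomorphic implicit function theorem, \eqref{eq-fix} has
a holomorphic solution $X=g_b\Phi(0)+O(g_b^2)$. Its Taylor series is our formal
series, because \eqref{eq-fix} determines the coefficients recursively. Thus
$Z_b$, $Z_j$ and $\Pi_j$ converge, and \eqref{eq-der} and \eqref{eq-g} give
\begin{equation*}
  \frac{Z_j}{Z_b}=1-\frac{\sigma_j'(0)}{Z_b}
  =1+g_b\sum_{\qtup}C_j'(\qtup^2)+O(g_b^2),\qquad
  \Pi_j=\sum_{\qtup}C_j(\qtup^2)^2+O(g_b).
\end{equation*}
It remains to insert these in
$g_j=g_b\,(Z_j/Z_b)^{-2}\,(1+g_bZ_b^2\Pi_j)^{-1}$.
\end{proof}

\begin{rem}
Equations \eqref{eq-sigma} and \eqref{eq-g} are the formulas displayed in
\cite{RVT}. The text there also describes $\sigma_j$ as a sum over graphs whose
lines all lie above the scale $j$. Taken literally, this puts $D_j$ in place of
$D_{-1}$ in \eqref{eq-sigma}, and a factor $\theta_j(x+\qtup^2)$ in front of
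the self-energies in $D_j$. The new map $\Phi$ is still rational and regular at
$0$, and the values of $\Phi$ and $\Pi_j$ at $X=0$ do not change. So the lemma
and all that follows hold for that reading too.
\end{rem}

\subsection{The one-loop sum}

Let us introduce the constants
\begin{equation*}
  \beta=-2\pi^2\log M<0,\qquad
  \gamma=2\pi^2\int_1^4\kappa(s)\big(1-\kappa(s)\big)\frac{ds}{s}>0.
\end{equation*}
In this subsection, implied constants depend only on $\kappa$ and $m$.

\begin{lemma}[One-loop sum]\label{lem-sum}
For $0\le j<J$, one has $b_j=(J-j)\beta-\gamma+O(M^{-2j})$.
\end{lemma}

\begin{proof}
Write $\theta=\theta_j$. This function vanishes on $[0,M^{2j}]$. It satisfies
$\theta^{(k)}(s)=O(s^{-k})$ for $0\le k\le3$, because
$\sup_s|s^k\kappa_i^{(k)}(s)|$ is the same for all $i\ge0$. Hence
\begin{equation*}
  C_j^2+2C_j'=\frac{\theta^2-2\theta}{(s+m^2)^2}+\frac{2\theta'}{s+m^2}
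  =\psi(s)+O(s^{-3}),\qquad
  \psi=\frac{\theta^2-2\theta}{s^2}+\frac{2\theta'}{s}.
\end{equation*}
Moreover $\psi'=O(s^{-3})$ and $\psi''=O(s^{-4})$, so the second derivatives of
$\ptup\mapsto\psi(\ptup^2)$ on $\R^4$ are $O(|\ptup|^{-6})$.

Let $Q_{\qtup}$ be the unit cube centred at $\qtup\in\Z^4$. Its points are
within distance $1$ of $\qtup$, so those with $|\ptup|\ge M^j$ satisfy
$3|\ptup|\ge1+|\qtup|$. In Taylor's formula at $\qtup$, the linear term
integrates to zero over $Q_{\qtup}$. Therefore
\begin{equation*}
  \big(C_j^2+2C_j'\big)(\qtup^2)-\int_{Q_{\qtup}}\psi(\ptup^2)\,d^4\ptup
  =O\big((1+|\qtup|)^{-6}\big),
\end{equation*}
and the left-hand side is zero if $1+|\qtup|\le M^j$. Summed over $\Z^4$, these
errors are $O(M^{-2j})$. The radial measure is $\pi^2s\,ds$ with $s=\ptup^2$,
and $\int_0^\infty\theta'\,ds=0$. We obtain
\begin{equation*}
  b_j=\pi^2\int_0^\infty(\theta^2-2\theta)\,\frac{ds}{s}+O(M^{-2j}).
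\end{equation*}

Since $4M^{2j}\le M^{2J}$, we have $\kappa_j\kappa_J=\kappa_j$, whence
\begin{equation*}
  \theta^2-2\theta
  =-(\kappa_J-\kappa_j)-\kappa_j(1-\kappa_j)-\kappa_J(1-\kappa_J).
\end{equation*}
For $i\ge0$, rescaling gives
$\int_1^\infty\kappa_i\,ds/s=2i\log M+\int_1^4\kappa\,ds/s$, so the first term
contributes $(J-j)\beta$. By the same rescaling, each of the other two
contributes $-\gamma/2$.
\end{proof}

\subsection{Asymptotic freedom}

\begin{thm}\label{thm-af}
Let $-1\le j\le J-1$. There are a real number $\beta_j$ and a function $f_j$,
holomorphic near $0$, such that for small complex $g_b$,
\begin{equation}\label{eq-flow}
  g_{j+1}-g_j=\beta_jg_j^2+g_j^3f_j(g_j).
\end{equation}
Moreover, with implied constants independent of $j$ and $J$,
\begin{equation}\label{eq-beta}
  \beta_j=
  \begin{cases}
    -2\pi^2\log M+O(M^{-2j})&\text{if $j\le J-2$,}\\
    -2\pi^2\log M-\gamma+O(M^{-2j})&\text{if $j=J-1$.}
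  \end{cases}
\end{equation}
\end{thm}

\begin{proof}
Put $\beta_j=b_j-b_{j+1}$. By Lemma \ref{lem-an},
$g_{j+1}-g_j=\beta_jg_b^2+O(g_b^3)$, and $g_b\mapsto g_j$ has a holomorphic
local inverse $g_b=g_j+O(g_j^2)$. Thus $g_{j+1}-g_j-\beta_jg_j^2$ is a
holomorphic function of $g_j$ vanishing at least to third order, which is
\eqref{eq-flow}.

For $j\ge0$, \eqref{eq-beta} follows from Lemma \ref{lem-sum} and $b_J=0$.
Finally $C_{-1}=C_0$ on $[4,\infty)$, so only the momenta with $\qtup^2<4$
contribute to $b_{-1}-b_0$. As $\kappa_J=1$ on $[0,4]$, the number $\beta_{-1}$
does not depend on $J$, and \eqref{eq-beta} holds for $j=-1$ as well.
\end{proof}

As in \cite{RVT}, the neighbourhood on which \eqref{eq-flow} holds is allowed
to shrink to $\{0\}$ when $J\to\infty$.

\begin{rem}[The last step]\label{rem-last}
The theorem of \cite{RVT} is stated with $\beta_j=\beta+O(M^{-j})$ for all
$j\le J-1$, the negative constant $\beta$ being called $\beta_2$. If the
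implied constant may depend on $J$, this follows from \eqref{eq-beta} for every
$j$. If it is to be uniform in $J$, it follows for $j\le J-2$, and it is false
for $j=J-1$. Indeed $\beta_{J-2}\to\beta$ while $\beta_{J-1}\to\beta-\gamma$ as
$J\to\infty$. The reason is that the computation in \cite{RVT} includes the
overlap of the slices $j+1$ and $j+2$, and the latter does not exist when
$j=J-1$. Since $\beta-\gamma<\beta<0$, the correction does not affect
asymptotic freedom.
\end{rem}

\section{Holomorphic RG flow}
\label{sec-flow}

Under two additional assumptions, \cite[Section 5]{RVT} models the recursion
\eqref{eq-flow} by the Cauchy problem
\begin{equation}\label{eq-ode}
  g'=F(g),\qquad g(0)=g_r,\qquad F(z)=\beta z^2+O(z^3),
\end{equation}
with $F$ holomorphic on an open neighbourhood $U$ of $0$. Here $\beta$ may be
any negative number. Let $\mathbb S_r=\{z\ne0:\Re(1/z)>1/(2r)\}$ be the
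Nevanlinna-Sokal disk, of centre $r$ and radius $r$. For small $\epsilon$,
\cite[Section 5.4]{RVT} gives a simply connected domain of initial data for
which $|g(t)|<\epsilon$ at all times $t\ge0$. It has $0$ on its boundary and
contains a disk $\mathbb S_\delta$, with an explicit $\delta\le\epsilon/6$. The
proof goes through a normal form and a study of the cubic flow.

In fact the larger disk $\mathbb S_{\epsilon/2}$ is itself such a domain. One
only needs the inversion $z\mapsto1/z$, which is classical for parabolic fixed
points \cite[Chapter II]{CG} and is used in \cite{RVT} for the quadratic flow.

\begin{thm}
Let $\epsilon>0$ be small enough and $g_r\in\mathbb S_{\epsilon/2}$. The
solution of \eqref{eq-ode} exists for all $t\ge0$, stays in
$\mathbb S_{\epsilon/2}$, and satisfies
$|g(t)|<\epsilon/(1+\epsilon|\beta|t/2)$.
\end{thm}

\begin{proof}
Choose $\epsilon$ so that the disk $|z|\le\epsilon$ lies in $U$ and
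$|F(z)/z^2-\beta|\le|\beta|/2$ on it. By uniqueness of solutions $g$ never
vanishes, and $w=1/g$ obeys $w'=-F(g)/g^2$. Whenever $\Re w\ge1/\epsilon$, we
have $|g|\le\epsilon$ and hence $\Re w'\ge|\beta|/2$. Since
$\Re w(0)>1/\epsilon$, it follows that $\Re w(t)>1/\epsilon+|\beta|t/2$ as long
as the solution exists. So $g$ satisfies the stated bounds and remains in a
compact subset of $U$. It is therefore defined for all $t\ge0$.
\end{proof}

\begin{thebibliography}{OPVW15}

\bibitem[ART15]{ART}
R.~C.~Avohou, V.~Rivasseau and A.~Tanasa.
\emph{Renormalization and Hopf algebraic structure of the 5-dimensional quartic
tensor field theory} (2015). arXiv:1507.03548.

\bibitem[BO13]{BGOS}
J.~Ben Geloun and D.~Ousmane Samary.
\emph{3D tensor field theory: renormalization and one-loop $\beta$-functions}.
Ann. Henri Poincar\'e 14 (2013), 1599--1642.

\bibitem[CG93]{CG}
L.~Carleson and T.~W.~Gamelin.
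\emph{Complex Dynamics}. Springer, 1993.

\bibitem[FS09]{FS}
P.~Flajolet and R.~Sedgewick.
\emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem[LOR15]{LOR}
V.~Lahoche, D.~Oriti and V.~Rivasseau.
\emph{Renormalization of an Abelian tensor group field theory: solution at
leading order} (2015). arXiv:1501.02086.

\bibitem[OPVW15]{OPVW}
D.~Ousmane Samary, C.~I.~P\'erez-S\'anchez, F.~Vignes-Tourneret and
R.~Wulkenhaar.
\emph{Correlation functions of a just renormalizable tensorial group field
theory: the melonic approximation}.
Class. Quantum Grav. 32 (2015), 175012. arXiv:1411.7213.

\bibitem[Riv15]{Riv}
V.~Rivasseau.
\emph{Why are tensor field theories asymptotically free?}
EPL 111 (2015), 60011. arXiv:1507.04190.

\bibitem[RV21]{RVT}
V.~Rivasseau and F.~Vignes-Tourneret.
\emph{Can we make sense out of ``Tensor Field Theory''?}
SciPost Phys. Core 4 (2021), 029. arXiv:2101.04970.

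\end{thebibliography}

\end{document}
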